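# Short rainbow cycles by deleting vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVos et al. proved that a simple $n$-vertex graph whose edges are coloured with $n$ colours, each used at least twice, has a rainbow cycle of length at most $\lceil n/2\rceil$. We give a short, self-contained proof by an induction that deletes either one vertex or three. The same argument gives the sharp bound when some colours are used only once.

## 1. Introduction

A cycle in an edge-coloured graph is *rainbow* if its edges have distinct colours. Colourings need not be proper, and we count only colours that appear on an edge. The following theorem is the case $r=2$ of Aharoni's strengthening [2] of the Caccetta–Häggkvist conjecture [3].

**Theorem 1** (DeVos, Drescher, Funk, González Hermosillo de la Maza, Guo, Huynh, Mohar and Montejano [4]). *Let $G$ be a simple $n$-vertex graph whose edges are coloured with $n$ colours, each used at least twice. Then $G$ has a rainbow cycle of length at most $\lceil n/2\rceil$.*

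### Previous work

The proof in [4] has two cases. If every vertex meets two edges of the same colour, it invokes the theorem of Caccetta and Häggkvist [3] on digraphs of minimum outdegree two. Otherwise it uses blocks and ear decompositions to find a rainbow theta subgraph. It then bounds the number of chords of a smallest such theta, compares the theta with an edge-disjoint rainbow cycle, and settles a remaining case with $n\equiv2\pmod 4$. The authors ask for a proof that avoids the digraph theorem.

McGuinness [7] extended Theorem 1 to regular matroids, in a stronger form involving four rainbow circuits. His proof for graphs keeps the analysis of thetas and chords, and treats the digraph case by a separate direct argument.

Aharoni, Berger, Chudnovsky, Guo and Zerbib [1] proved the bound $\lceil (n+p)/2\rceil$ when $p$ colours are used once and $n-p$ are used twice. Their proof contracts subgraphs of small rainbow diameter and uses Theorem 1 as its base case. The results for larger colour classes in [5, 6] have an additive error, and [5] quotes Theorem 1 for classes of size two.

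### What is new

We prove the following stronger statement directly.

**Theorem 2.** *Let $n$ and $p$ be positive integers. Let $G$ be a simple graph with $n$ vertices and at least $2n-p$ edges, whose edges are coloured with at least $n$ colours, each used at most twice. Then $G$ has a rainbow cycle of length at most $(n+p)/2$.*

To deduce Theorem 1, keep two edges of each colour, take $p=1$, and note that $\lfloor (n+1)/2\rfloor=\lceil n/2\rceil$.

Apart from counting, the proof uses only the fact that a nonempty forest has more vertices than edges. It needs no digraphs, thetas, chords, contractions or parity cases. For $p\ge1$, Theorem 2 also improves the bound of [1] from $\lceil (n+p)/2\rceil$ to $\lfloor (n+p)/2\rfloor$, which is best possible (Section 3).

Several ingredients have precedents. Bounds that account for missing edges appear in Shen's work on digraphs [8] and in [1]. Deleting vertices without increasing the bound is used for digraphs in [1, Section 2], and [7] reduces its digraph case to a 4-regular graph. A vertex whose deletion preserves every colour is used in [4] to find the theta. Here such a vertex makes up for the extra colour lost by deleting two other vertices.

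## 2. Proof of Theorem 2

Take a counterexample $(G,n,p)$ with $n$ minimum. Fix $n$ edges of distinct colours. They contain a rainbow cycle, of length at most $n$, so $p<n$.

Delete edges other than these $n$ until exactly $2n-p$ edges remain. Call an edge *single* if no other edge has its colour. As long as there are more than $n$ colours, there are two single edges, because there are fewer than $2n$ edges; merge their two colours into one. Neither operation creates a rainbow cycle. So we may assume that $G$ has exactly $2n-p$ edges and exactly $n$ colours, and hence exactly $p$ single edges.

Say that a vertex, or a set of vertices, *covers* a colour if it meets every edge of that colour.

> $(*)$ No set $S$ of $s$ vertices, with $0<s<n$, meets at most $3s$ edges and covers at most $s$ colours.

Otherwise $G-S$ has $n-s$ vertices, at least $n-s$ colours, and at least
$$2n-p-3s=2(n-s)-(p+s)$$
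edges. By minimality it has a rainbow cycle of length at most $\frac{(n-s)+(p+s)}{2}=\frac{n+p}{2}$, a contradiction.

**Step 1. Each end of a single edge has degree at most 3, covers two colours, and meets no other colour.**

Let $w(v)$ be the number of edges at $v$, with single edges counted twice. Each colour contributes $4$ to $\sum_v w(v)$, so the average of $w$ is $4$. Each colour covered by $v$ contributes $2$ to $w(v)$. A vertex with $w(v)\le3$ would therefore meet at most three edges and cover at most one colour, contrary to $(*)$. Hence $w(v)=4$ for every $v$.

If $v$ is an end of a single edge, it follows that $v$ has degree at most $3$. By $(*)$ it covers two colours, and these account for all of $w(v)$.

**Step 2. Some vertex $y$ covers no colour.**

A colour used once is covered by two vertices. A colour used twice is covered by at most one vertex, since $G$ is simple. So there are at most $2p+(n-p)=n+p$ pairs $(v,c)$ in which the vertex $v$ covers the colour $c$.

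The single edges form a forest, since a cycle among them would be rainbow and have length at most $p<(n+p)/2$. As $p\ge1$, they have at least $p+1$ distinct ends, each covering two colours by Step 1. If every vertex covered a colour, there would be at least $n+p+1$ such pairs, which is too many.

**Step 3. Delete three vertices.**

Let $uv$ be a single edge and put $S=\{u,v,y\}$. Since $y$ covers no colour, it meets no single edge. Thus $|S|=3$ and $y$ has degree $w(y)=4$; in particular $n>3$. By Step 1, $S$ meets at most $(3+3-1)+4=9$ edges.

Each of $u$ and $v$ meets two colours, and they share the colour of $uv$. So at most three colours appear at $u$ or $v$. Every other colour has an edge avoiding $y$, and that edge avoids $S$. Hence $S$ covers at most three colours, contrary to $(*)$. $\blacksquare$

## 3. Sharpness

This section is not needed for Theorem 1. The example is a subgraph of the circulant used in [4] to show that Theorem 1 is sharp.

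**Proposition 3.** *For all $n\ge5$ and $1\le p\le n$, there is a simple edge-coloured $n$-vertex graph, with $p$ colours used once and $n-p$ used twice, in which every rainbow cycle has length at least $\lfloor (n+p)/2\rfloor$.*

*Proof.* On $\mathbb Z/n\mathbb Z$, take the arcs $i\to i+1$ for all $i$ and the *long* arcs $i\to i+2$ for $1\le i\le n-p$. Colour each arc by its tail. The underlying graph is simple because $n\ge5$, and its colour classes have the required sizes.

The edges of a rainbow cycle have distinct tails, so the cycle is directed. Suppose it has length $\ell$ and uses $j$ long arcs. Then $\ell+j$ is a positive multiple of $n$, and $\ell+j\le n+(n-p)<2n$. So $\ell+j=n$, and the cycle winds exactly once around $\mathbb Z/n\mathbb Z$. It therefore skips $i+1$ whenever it uses $i\to i+2$. Thus $j\le\lceil (n-p)/2\rceil$, and $\ell=n-j\ge\lfloor (n+p)/2\rfloor$. $\blacksquare$
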